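\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\let\eps=\varepsilon
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The codegree Tur\'an number of $C_\ell^-$]{The codegree Tur\'an number of tight cycles minus one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\ell^-$ be the $3$-uniform tight cycle on $\ell$ vertices minus one edge. We prove that the largest minimum codegree of a $C_5^-$-free hypergraph on $n$ vertices is $\Theta(n\log\log n/\log n)$. For $\ell$ not divisible by three, the corresponding quantity for $C_\ell^-$ is $n/(\log n)^{1+o(1)}$ whenever $5\le\ell\le\sqrt n$, and it is $\Theta(n/\log n)$ if moreover $\ell\ge\log\log n$. This sharpens a theorem of Piga, Sales, and Sch\"ulke, who obtained the bound $o(n)$ for fixed~$\ell$.
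\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs in this note are $3$-uniform, so a hypergraph $H=(V,E)$ is a set $V$ of vertices with a family $E\subseteq V^{(3)}$ of edges. The \emph{codegree} $d(xy)$ of two vertices counts the edges through both of them, and $\delta_2(H)$ is the smallest codegree in $H$. For a hypergraph $F$, the \emph{codegree Tur\'an number} $\ex_2(n,F)$ is the largest value of $\delta_2(H)$ among the $F$-free hypergraphs $H$ with $n$ vertices. Mubayi and Zhao~\cite{MZ} showed that $\ex_2(n,F)/n$ converges. Its limit $\gamma(F)$ is the \emph{codegree Tur\'an density} of~$F$.

The \emph{tight cycle} $C_\ell$ has $\ell$ cyclically ordered vertices, any three consecutive ones forming an edge. Deleting one of these edges gives $C_\ell^-$. Piga, Sales, and Sch\"ulke~\cite{PSS} proved that $\gamma(C_\ell^-)=0$ for all $\ell\ge5$. If $3\mid\ell$, then $C_\ell^-$ is tripartite, and a theorem of Erd\H os~\cite{E} even gives $\ex_2(n,C_\ell^-)=O(n^{1-c})$ for some $c=c(\ell)>0$. The substantial case is therefore $3\nmid\ell$, in which the ordinary Tur\'an density of $C_\ell^-$ equals $1/4$ (see~\cite{BLLP,LMP}).

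The qualitative side of this result is now well understood. Sarkies~\cite{Sa} extended it to higher uniformities. Ding, Lamaison, Liu, Wang, and Yang~\cite{DLLWY} extended it to all so-called layered hypergraphs with vanishing uniform Tur\'an density. Their conjecture that there are no other hypergraphs with $\gamma(F)=0$ was confirmed by Yang, Fang, and Chen~\cite{YFC} and by King, Piga, Sales, and Sch\"ulke~\cite{KPSS}.

These theorems do not say how fast $\ex_2(n,C_\ell^-)/n$ tends to zero. We answer this, up to a constant factor, for $C_5^-$, the case from which all the others are derived in~\cite{PSS}. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:five}
For all sufficiently large $n$,
\[
\frac1{2000}\cdot\frac{n\log\log n}{\log n}\le\ex_2(n,C_5^-)\le\frac{n\log\log n}{\log n}\,.
\]
\end{theorem}

Our second result treats longer cycles, whose length may grow with $n$. We write $\log^{(r)}$ for the $r$ times iterated logarithm.

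\begin{theorem}\label{thm:all}
There are absolute constants $c_1,c_2,n_0>0$ such that for all $n\ge n_0$ and all $\ell$ with $5\le\ell\le\sqrt n$ and $3\nmid\ell$,
\begin{equation}\label{eq:uniform}
c_1\frac n{\log n}\le\ex_2(n,C_\ell^-)\le c_2\Big(1+\frac{\log\log n}{\ell}\Big)\frac n{\log n}\,.
\end{equation}
Moreover, if $\ell\ge5$ is fixed, $3\nmid\ell$, and $q=\lfloor\ell/3\rfloor$, then
\begin{equation}\label{eq:fixed}
\ex_2(n,C_\ell^-)=\Omega\Big(\frac{n\log^{(q+1)}n}{\log n}\Big)\,.
\end{equation}
\end{theorem}

Thus, for $3\nmid\ell$, the order of magnitude is $n/\log n$ whenever $\log\log n\le\ell\le\sqrt n$, and it is strictly larger for every fixed $\ell$. We do not determine it for fixed $\ell\ge7$, where our bounds differ by a factor $o(\log\log n)$.

The best earlier upper bound that we know of is $\ex_2(n,C_5^-)=O\big(n\sqrt{\log\log n/\log n}\big)$, which can be read off the proof in~\cite{PSS}. We are not aware of any earlier lower bound of the form $n^{1-o(1)}$. Our lower bounds come from a construction that turns edge-colourings of complete graphs without short monochromatic odd cycles into $C_\ell^-$-free hypergraphs. To get beyond $n/\log n$, we apply it to the colourings with which OpenAI~\cite{OAI} and Steiner~\cite{St} recently showed that the multicolour Ramsey numbers of triangles and of odd cycles are superexponential.

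\section{Proof of Theorem~\ref{thm:five}}

We identify a graph with its set of edges, and we write $N(xy)=\{z:xyz\in E\}$. A copy of $C_\ell^-$ is given by a sequence $x_0x_1\dots x_\ell$ such that $x_0=x_\ell$, there is no other repetition, and every three consecutive terms form an edge.

A \emph{labelled $k$-colouring} of a set $U$ is a partition of $U^{(2)}$ into possibly empty graphs $G_1,\dots,G_k$, together with maps $\lambda_1,\dots,\lambda_k\colon U\to[k]$. Let $G_i/\lambda_i$ be the graph on $[k]$, possibly with loops, whose edges are the pairs $\lambda_i(u)\lambda_i(v)$ with $uv\in G_i$. We call the colouring \emph{$q$-good} if for every $i\in[k]$
\begin{enumerate}
\item[(a)] $G_i$ has no closed walk of odd length at most $2q+1$, and
\item[(b)] $G_i/\lambda_i$ has no closed walk of odd length at most $2q-1$.
\end{enumerate}
Both properties pass to subsets of $U$. Let $k_q(n)$ be the least $k$ for which a set of size $n$ has a $q$-good labelled $k$-colouring.

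The next proposition is the construction of OpenAI~\cite{OAI} with unoptimised parameters. Its first step is a hat guessing strategy going back to Alon, Ben-Eliezer, Shangguan, and Tamo~\cite{ABST}. We include a proof because we need the labels and not only the resulting Ramsey bound.

\begin{prop}\label{prop:ramsey}
For every integer $h\ge2$ there are a set $U$ with $|U|\ge(h/11)^{h^5}$, a partition of $U^{(2)}$ into $2h^5$ graphs $G_c$, and maps $\lambda_c\colon U\to[h]$ such that for every $c$
\begin{enumerate}
\item[(i)] $\lambda_c(u)\ne\lambda_c(v)$ whenever $uv\in G_c$, and
\item[(ii)] every cycle in $G_c$ contains two vertices with the same value of $\lambda_c$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=h^2$ and $s=h^4$. We first find maps $f,g\colon[h]^s\to[h]^s$ such that
\begin{equation}\label{eq:hat}
\text{for all $x,y\in[h]^s$ there is $d\in[s]$ with $x_d=f(y)_d$ or $y_d=g(x)_d$.}
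\end{equation}
Take a uniformly random map $w\colon[h]^m\to[h]^s$, and say that $z\in[h]^m$ \emph{misses} $x\in[h]^s$ if $w(z)$ and $x$ differ in every coordinate. The probability that some $x$ is missed by $m$ distinct vectors is at most
\[
h^s\,h^{m^2}(1-1/h)^{sm}\le\exp(2h^4\log h-h^5)<1\,.
\]
Fix $w$ for which this does not happen, and set $f(y)=w(y_1,\dots,y_m)$. If $z^1,\dots,z^r$ are the vectors missing $x$, where $r<m$, choose $g(x)$ with $g(x)_d=z^d_d$ for all $d\le r$. Now if $x$ and $f(y)$ differ everywhere, then $(y_1,\dots,y_m)=z^d$ for some $d$, and so $y_d=g(x)_d$. This proves~\eqref{eq:hat}.

For $j=0,\dots,h$ we construct a set $U^j$ with a colouring satisfying (i) and~(ii), whose colours $c$ range over $[j]\times[2s]$ and whose labels lie in $[j]$. The set $U^0$ is a single vertex. Given $j\ge1$, take a maximal set of words in $[j]^{2s}$ with pairwise Hamming distance at least $s$. It has at least $j^{2s}/(2^{2s}j^s)=(j/4)^s$ elements. Each of its words $p$ defines a \emph{palette} $P=\{(p_r,r):r\in[2s]\}$, and distinct palettes $P,Q$ satisfy $|P\setminus Q|\ge s$.

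Let $U^j$ be the disjoint union of \emph{blocks} $U_P$, one for each palette $P$. The block $U_P$ is a coloured and labelled copy of $U^{j-1}$ whose colours are renamed as the elements of $([j]\times[2s])\setminus P$. For $c\in P$ we put $\lambda_c=j$ on $U_P$.

For each pair of distinct palettes, fix an order $P,Q$ and distinct colours $a_1,\dots,a_s\in Q\setminus P$ and $b_1,\dots,b_s\in P\setminus Q$. For $u\in U_P$ and $v\in U_Q$ let
\[
x(u)=\big(\lambda_{a_d}(u)\big)_{d\in[s]}\qquad\text{and}\qquad y(v)=\big(\lambda_{b_d}(v)\big)_{d\in[s]}\,.
\]
Choose $d$ as in~\eqref{eq:hat} for these two vectors. Give $uv$ the colour $a_d$ if $x(u)_d=f(y(v))_d$, and the colour $b_d$ otherwise.

Fix a colour $c$. An edge of $G_c$ inside a block has both labels below $j$, and an edge of $G_c$ between blocks has exactly one end labelled $j$. Together with the induction hypothesis this gives~(i). Moreover, if a vertex is labelled $j$, then its $G_c$-neighbours in any one block all have the same label. In the notation above, this label is $f(y(v))_d$ if $c=a_d$ and $g(x(u))_d$ if $c=b_d$.

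Suppose that a cycle in $G_c$ has pairwise distinct labels. By induction it is not contained in a block, so exactly one of its vertices is labelled $j$. The other vertices form a path inside one block, and the two ends of this path have the same label. This contradiction proves~(ii). Finally, $|U^h|\ge(h!/4^h)^s\ge(h/11)^{h^5}$.
\end{proof}

All our lower bounds rest on the following construction.

\begin{prop}\label{prop:transfer}
Let $q\ge1$, $\ell\in\{3q+1,3q+2\}$, and $k=k_q(n)$. If $n\ge176k^2$, then
\[
\ex_2(n,C_\ell^-)\ge\frac n{176k}\,.
\]
\end{prop}

\begin{proof}
Choose a prime $p$ with $2k\le p\le4k$, regard $[k]$ as a subset of $\mathbb F_p$, and put $w=\lfloor n/(11p^2)\rfloor$. Since $n\ge11p^2$, we have $w\ge n/(22p^2)$. Split $n$ vertices into parts $V_j$, where $j\in\mathbb Z/11\mathbb Z$, and split each part into $p^2$ \emph{cells} of size at least $w$, indexed by the points $(\alpha,\beta)\in\mathbb F_p^2$.

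Fix $j$ and write
\[
B=V_j\,,\qquad X=V_{j+1}\,,\qquad Y=V_{j+4}\,,\qquad Z=V_{j+9}\,.
\]
Take a $q$-good labelled $k$-colouring $(G_i,\lambda_i)_{i\in[k]}$ of $X$. Extend each $\lambda_i$ to $Y\cup Z$ by giving it the value $\alpha+i\beta\in\mathbb F_p$ on the cells with index $(\alpha,\beta)$. We partition the pairs $yu$ with $y\in Y$ and $u\in X\cup Z$ into graphs $J_0,\dots,J_k$. If there is exactly one $i\in[k]$ with $\lambda_i(y)=\lambda_i(u)$, then $yu$ belongs to $J_i$. Otherwise it belongs to $J_0$.

Every vertex $u\in X\cup Y\cup Z$ has degree at least $pw/2$ in each of these graphs. To see this, consider the $k$ lines $\{(\alpha,\beta):\alpha+i\beta=\lambda_i(u)\}$, any two of which meet in one point. Each of them has at least $p-k\ge p/2$ points lying on none of the others, and at least $p^2-kp\ge p/2$ points lie on none of the lines. The corresponding cells of $Y$ if $u\in X\cup Z$, or of $Z$ if $u\in Y$, supply the required neighbours.

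Set $L_0=J_0$ and $L_i=J_i\cup G_i$ for $i\in[k]$. We claim that
\begin{equation}\label{eq:oddgirth}
\text{no $L_i$ has a closed walk of odd length at most $2q+1$.}
\end{equation}
The graph $L_0$ is bipartite. For $i\ge1$, such a walk must use an edge of $J_i$ by~(a). The edges of $J_i$ are exactly the edges of $L_i$ between $Y$ and its complement, so the walk takes a positive even number of steps in $J_i$. These steps preserve $\lambda_i$. Hence the remaining steps give a closed walk of odd length at most $2q-1$ in $G_i/\lambda_i$, contrary to~(b).

As $k+1\le p$, we can partition $B$ into sets $B_0,\dots,B_k$ of size at least $pw$. Let
\[
H_{j,i}=\{buv: b\in B_i,\ uv\in L_i\}\,,
\]
and let $H$ be the union of the hypergraphs $H_{j,i}$ over all $j$ and $i$.

For fixed $j$, the edges of $H_{j,0},\dots,H_{j,k}$ cover the pairs inside $X$, the pairs between $Y$ and $X\cup Z$, and the pairs between $B$ and $X\cup Y\cup Z$. Each of these pairs is covered by exactly one $H_{j,i}$ and has codegree at least $pw/2$ in it. The indices of the five pairs of parts $BX$, $BZ$, $XY$, $BY$, $YZ$ differ by $\pm1,\pm2,\pm3,\pm4,\pm5$ modulo $11$, respectively. Consequently, as $j$ varies, every pair of vertices is covered by exactly one $H_{j,i}$, and
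\[
\delta_2(H)\ge\frac{pw}2\ge\frac n{44p}\ge\frac n{176k}\,.
\]

Suppose that $x_0\dots x_\ell$ is a copy of $C_\ell^-$ in $H$. Its consecutive edges share a pair, so they all belong to the same $H_{j,i}$. Each of them has exactly one vertex in $B_i$. Therefore the indices $r\in\{0,\dots,\ell\}$ with $x_r\in B_i$ form a residue class modulo $3$. Since $x_0=x_\ell$ and $3\nmid\ell$, this class contains neither $0$ nor $\ell$. It thus has $q$ elements if $\ell=3q+1$, and $q+1$ elements if $\ell=3q+2$. In either case, deleting these terms leaves a closed walk of length $2q+1$ in $L_i$, which contradicts~\eqref{eq:oddgirth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We start with the lower bound. Let $h$ be the least positive integer with $(h/11)^{h^5}\ge n$. Then
\begin{equation}\label{eq:h}
h^5\log h=(1+o(1))\log n\qquad\text{and}\qquad\log h=\big(\tfrac15+o(1)\big)\log\log n\,.
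\end{equation}
The colouring in Proposition~\ref{prop:ramsey} is $1$-good, because (i) excludes loops in $G_c/\lambda_c$, while (i) and~(ii) together exclude triangles in $G_c$. Hence $k_1(n)\le2h^5=(10+o(1))\log n/\log\log n$, and Proposition~\ref{prop:transfer} gives the lower bound.

For the upper bound we use the nested sets of~\cite{PSS}, but we apply the pigeonhole principle to vertices instead of pairs. Put $\eps=\log\log n/\log n$ and $t=\lceil1/\eps\rceil+1$. For large $n$,
\[
t\log(2/\eps)\le\Big(\frac{\log n}{\log\log n}+2\Big)(\log\log n-1)\le\log n\,,
\]
so $(\eps/2)^tn\ge1$. Let $H=(V,E)$ have $n$ vertices and satisfy $\delta_2(H)\ge\eps n$.

Starting from $S_0=V$, we choose for $i=1,\dots,t$ vertices $v_i\in S_{i-1}$ and $b_i\ne v_i$ such that $S_i=S_{i-1}\cap N(v_ib_i)$ has size at least $(\eps/2)^in$. Any $v_i\in S_{i-1}$ will do. Indeed, $|S_{i-1}|\ge2$ and so
\[
\sum_{b\ne v_i}|S_{i-1}\cap N(v_ib)|=\sum_{u\in S_{i-1}\setminus\{v_i\}}d(v_iu)\ge\frac{\eps n|S_{i-1}|}2\,,
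\]
which yields a suitable $b_i$.

Pick $x\in S_t$. Each of the $t$ sets $N(xv_i)\setminus\{b_i\}$ has at least $\eps n-1$ elements, and $t(\eps n-1)>n$. So there are $i<j$ and a vertex $y\ne b_i$ in $N(xv_i)\cap N(xv_j)$. The vertices $v_j$ and $x$ are distinct and lie in $S_i\subseteq N(v_ib_i)$. It follows that $v_jb_iv_ixyv_j$ is a copy of~$C_5^-$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

We need two lemmas for the upper bound. The first is the counting argument behind the theorem of Erd\H os~\cite{E}.

\begin{lemma}\label{lem:box}
Let $|V|=n$ and let $\mathcal S\subseteq V^r$ satisfy $|\mathcal S|\ge\alpha n^r$.
\begin{enumerate}
\item[(i)] If $x_{a,i}\in V$, for $a\in[r]$ and $i\in[s_a]$, are independent and uniformly random, then $\prod_{a\in[r]}\{x_{a,1},\dots,x_{a,s_a}\}\subseteq\mathcal S$ with probability at least $\alpha^{s_1\cdots s_r}$.
\item[(ii)] Suppose that $n$ is large in terms of $r$ and $s$, that $\alpha^{s^r}\ge n^{-1/4}$, and that $|W|\le n^{2/3}$. Then $\mathcal S$ contains a product of $r$ pairwise disjoint $s$-element subsets of $V\setminus W$.
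\end{enumerate}
\end{lemma}

\begin{proof}
Replace one coordinate by $s$ independent copies, and require that all $s$ resulting tuples lie in $\mathcal S$. By Jensen's inequality this has probability at least $\alpha^s$. Doing so for each coordinate in turn gives~(i). Part~(ii) follows, because $rs$ random vertices contain a repetition or meet $W$ with probability $O(n^{-1/3})$.
\end{proof}

The second lemma is an inequality for pairs of sets in a graph. Its proof adapts the weighted ball growing argument that Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om~\cite{ACJMR} used for Ramsey numbers of odd cycles. Distances to the empty set are infinite.

\begin{lemma}\label{lem:pairs}
Let $\Gamma$ be a graph on $T$ vertices and let $j\ge1$ be an integer. Let $(P_v,Q_v)_{v\in A}$ be a finite family of pairs of vertex sets such that $\dist(P_v,Q_v)>4j$ for all $v$, and $\dist(P_u,Q_v)\le2$ for all $u\ne v$. Then
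\[
\sum_{v\in A}\big(2T^{1/j}+1\big)^{-|P_v|-|Q_v|}\le1\,.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=T^{1/j}$ and call the summand indexed by $v$ the \emph{weight} of $v$. We use induction on $\sum_v(|P_v|+|Q_v|)$. We may assume that $|A|\ge2$, so none of the sets is empty. There is then a vertex $o$ such that the indices $v$ with $o\in P_v\cup Q_v$ carry at least a $1/T$ fraction of the total weight. Let $B_r$ be the ball of radius $2r$ around $o$, and let $w_r$ be the total weight of the indices $v$ for which $P_v\cup Q_v$ meets $B_r$. Since $w_j\le Tw_0$, some $r$ with $0\le r<j$ satisfies $w_{r+1}\le\Lambda w_r$.

By symmetry we may assume that $A'=\{v:P_v\cap B_r\ne\emptyset\}$ has weight at least $w_r/2$. The set $A''=\{v:Q_v\cap B_{r+1}\ne\emptyset\}$ has weight at most $\Lambda w_r$, and it is disjoint from $A'$ because $4r+2\le4j$. Discard the indices in $A''$, and replace each remaining $P_v$ by $P_v\setminus B_r$. The hypotheses still hold, as no remaining $Q_v$ is within distance $2$ of $B_r$. The weight of $A'$ grows by at least $2\Lambda\cdot w_r/2=\Lambda w_r$, so the total weight does not decrease. The induction hypothesis completes the proof.
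\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:all}]
Let $k\ge2$. Colour each pair of vectors in $\{1,2\}^k$ by the first coordinate in which they differ, and let $\lambda_i$ be the $i$th coordinate. This colouring is $q$-good for every $q$. Hence $k_q(n)\le\lceil\log_2n\rceil$, and Proposition~\ref{prop:transfer} gives the lower bound in~\eqref{eq:uniform}.

For~\eqref{eq:fixed} it suffices, by the same proposition, to show that for fixed $q\ge0$
\begin{equation}\label{eq:kq}
k_q(n)=O\big(\log n/\log^{(q+1)}n\big)\,.
\end{equation}
This holds for $q=0$, since $k_0(n)=1$. The induction step is Steiner's refinement of the colours~\cite{St}. Take $h$ as in~\eqref{eq:h} and $(G_c,\lambda_c)$ as in Proposition~\ref{prop:ramsey}. Partition $[h]^{(2)}$ into $k_{q-1}(h)$ graphs $\Gamma_i$ without closed walks of odd length at most $2q-1$. Define
\[
G_{c,i}=\{uv\in G_c:\lambda_c(u)\lambda_c(v)\in\Gamma_i\}
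\]
and equip $G_{c,i}$ with the labelling $\lambda_c$. By Proposition~\ref{prop:ramsey}(i) these graphs partition $U^{(2)}$, and they satisfy~(b) by definition.

Suppose that $G_{c,i}$ has a closed walk of odd length at most $2q+1$. Its labels form a closed walk in $\Gamma_i$. A repeated label would split the latter into two shorter closed walks, one of which has odd length at most $2q-1$. So the labels are pairwise distinct, contrary to Proposition~\ref{prop:ramsey}(ii). Thus (a) holds too, and
\[
k_q(n)\le2h^5k_{q-1}(h)=O\big(h^5\log h/\log^{(q)}h\big)\,.
\]
By~\eqref{eq:h} this gives~\eqref{eq:kq}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
Let $H=(V,E)$ be a $C_\ell^-$-free hypergraph on $n$ vertices with $\delta_2(H)=\eps n$. We may assume that $\eps\ge1/\log n$. All asymptotic statements below are uniform in $\ell$. Put $\xi=10^{-13}$ and $m=\lfloor n^\xi\rfloor$, and let $A$ be a uniformly random $m$-element subset of $V$. By Chernoff's inequality for the hypergeometric distribution, with probability $1-o(1)$ we have
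\begin{equation}\label{eq:inherit}
\delta_2(H[A])\ge\eps m/2\,.
\end{equation}

We first deal with $\ell<150$, using the observation from~\cite{PSS} that $C_\ell^-$ lies in a blow-up of $C_5^-$. Suppose that $\eps/2>\log\log m/\log m$. By Theorem~\ref{thm:five}, $H[A]$ contains $C_5^-$ with probability at least $1/2$. Hence there are at least $(n/m)^5/2\ge n^{5-6\xi}$ tuples $(a,b,c,d,e)$ with $abc,bcd,cde,dea\in E$. As $6\xi\cdot150^5<1/4$, Lemma~\ref{lem:box}(ii) gives a blow-up of $C_5^-$ with parts of size $150$.

In the words $abcdea$ and $acbdceda$, any three consecutive letters form an edge of $C_5^-$. This remains true when a copy of the first three letters is added at the front. So there is such a word with $\ell+1$ letters that begins and ends with $a$, and it yields a copy of $C_\ell^-$ in the blow-up. This contradiction shows that $\eps=O(\log\log n/\log n)$, as required.

From now on let $\ell\ge150$ and $j=\lfloor\ell/150\rfloor$. We shall describe the way in which the pairs of $A$ are joined by tight paths through a graph $\Gamma$ with only $(\log n)^{O(1)}$ vertices, and then apply Lemma~\ref{lem:pairs} to $\Gamma$.

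By a \emph{triple} we mean an element $e=(e_1,e_2,e_3)$ of $V^3$. Two triples $e,e'$ are \emph{linked} if every element of $\{e_1,e'_1\}\times\{e_2,e'_2\}\times\{e_3,e'_3\}$ forms an edge of $H$. Start with the set of all linked pairs $(e,e')$. As long as some remaining pair $(e,e')$ has fewer than $n^{11/4}$ triples $f$ for which both $(e,f)$ and $(f,e')$ remain, delete it together with $(e',e)$. Call the pairs that are never deleted \emph{thick}.

Suppose that $\alpha n^6$ pairs are deleted. Consider the sequences $(e,e',f)$ of pairwise linked triples in which at least one of the three pairs is deleted. Looking at the first such deletion, we see that there are at most $3n^6\cdot n^{11/4}$ of them. On the other hand, Lemma~\ref{lem:box}(i), applied to the deleted pairs with $(s_1,\dots,s_6)=(1,1,1,2,2,2)$, produces at least $\alpha^8n^9$ of them. Therefore
\begin{equation}\label{eq:thick}
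\text{at most $2n^{6-1/32}$ linked pairs are not thick.}
\end{equation}

A \emph{chain} is a sequence $e^0,\dots,e^{t+1}$ of triples in which consecutive triples are linked. It is \emph{closed} if $e^0_1=e^{t+1}_2$ and the \emph{inner} triples $e^1,\dots,e^t$ are pairwise disjoint and avoid this vertex.

\begin{claim}\label{cl:chain}
No closed chain with at most $(\ell-1)/3$ inner triples has two consecutive triples forming a thick pair.
\end{claim}

\begin{proof}
Suppose otherwise. Only $O(\ell n^2)=o(n^{11/4})$ triples meet a chain of length at most $\ell$. So we can insert a triple disjoint from the chain into the thick pair, in such a way that both new pairs are thick. Repeating this, we reach a closed chain with exactly $t=\lceil(\ell-1)/3\rceil$ inner triples. Let $v=e_1^0=e^{t+1}_2$. We have $\ell=3t+1$ or $\ell=3t-1$, and we consider, respectively, the sequence
\begin{gather*}
v\quad e^1_2e^1_3e^1_1\quad e^2_2e^2_3e^2_1\quad\dots\quad e^t_2e^t_3e^t_1\quad v\qquad\text{or}\\
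v\quad e^1_3e^1_2\quad e^2_1e^2_3e^2_2\quad\dots\quad e^{t-1}_1e^{t-1}_3e^{t-1}_2\quad e^t_1e^t_3\quad v\,.
\end{gather*}
Any three consecutive terms occupy different coordinates and come from at most two consecutive triples, so they form an edge. This is a copy of $C_\ell^-$, a contradiction.
\end{proof}

For an ordered pair $(x,y)$ of distinct vertices let
\[
\mathcal E_{xy}=\{(x',y',z)\in V^3: xyz,\ x'yz,\ x'y'z\in E\}\,.
\]
Choosing $z$, $x'$, and $y'$ in this order shows that $|\mathcal E_{xy}|\ge\eps^3n^3$. Put $\eta=(\log n)^{-24}$. By Lemma~\ref{lem:box}(i) with $s_1=s_2=s_3=2$, the set $\mathcal E_{xy}$ contains at least $\eta n^6$ linked pairs, and by~\eqref{eq:thick} at least $\eta n^6/2$ of them are thick. Say that a triple \emph{serves} $(x,y)$ if it forms a thick pair with at least $\eta n^3/4$ elements of $\mathcal E_{xy}$. By averaging, at least $\eta n^3/4$ triples serve $(x,y)$.

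Choose $T=\lceil(\log n)^{26}\rceil$ triples independently and uniformly at random. Since $n^2e^{-\eta T/4}=o(1)$ and $T^2=o(n)$, with probability $1-o(1)$ they are pairwise disjoint and every pair is served by one of them. Fix such triples and call them \emph{hubs}. For each ordered pair $(x,y)$ fix a hub $\kappa(x,y)$ that serves it.

The \emph{type} of a quadruple $(u_1,\dots,u_4)$ of distinct vertices records which three of its entries form edges, together with the twelve hubs $\kappa(u_a,u_b)$. There are at most $16T^{12}$ types. Call a quadruple \emph{rare} if fewer than $n^{4-5\xi}$ quadruples have its type. The expected number of rare quadruples in $A$ is at most $16T^{12}n^{4-5\xi}(m/n)^4=o(1)$. We may therefore fix a set $A$ that satisfies~\eqref{eq:inherit} and contains no rare quadruple.

A \emph{box} is a product of three vertex sets all of whose elements form edges. Note that if two boxes differ in only one factor, then every triple of the first is linked to every triple of the second.

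\begin{claim}\label{cl:boxes}
Let $D\subseteq A$ have four elements, let $(x,y)$ and $(\bar x,\bar y)$ be ordered pairs of distinct vertices of $D$, and let $|W|\le n^{2/3}$. Then there are pairwise disjoint $8$-element subsets $S_u$, for $u\in D$, and $X,Y,Z,\bar X,\bar Y,\bar Z$ of $V\setminus W$ with the following properties.
\begin{enumerate}
\item[(i)] $S_a\times S_b\times S_c$ is a box for every edge $abc\subseteq D$.
\item[(ii)] The following products are boxes:
\begin{align*}
\mathcal B_1&=S_x\times S_y\times Z,&\mathcal B_2&=X\times S_y\times Z,&\mathcal B_3&=X\times Y\times Z,\\
\bar{\mathcal B}_1&=S_{\bar x}\times S_{\bar y}\times\bar Z,&\bar{\mathcal B}_2&=\bar X\times S_{\bar y}\times\bar Z,&\bar{\mathcal B}_3&=\bar X\times\bar Y\times\bar Z.
\end{align*}
\item[(iii)] Every triple in $\mathcal B_3$ forms a thick pair with $\kappa(x,y)$, and every triple in $\bar{\mathcal B}_3$ forms a thick pair with $\kappa(\bar x,\bar y)$.
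\end{enumerate}
\end{claim}

\begin{proof}
Order $D$ arbitrarily. At least $n^{4-5\xi}$ quadruples $(u^*)_{u\in D}$ have the same type as $D$, and each of them satisfies $\kappa(x^*,y^*)=\kappa(x,y)$ and $\kappa(\bar x^*,\bar y^*)=\kappa(\bar x,\bar y)$. Extend such a quadruple by a triple of $\mathcal E_{x^*y^*}$ forming a thick pair with $\kappa(x,y)$, and by a triple of $\mathcal E_{\bar x^*\bar y^*}$ forming a thick pair with $\kappa(\bar x,\bar y)$. This gives at least $(\eta/4)^2n^{10-5\xi}\ge n^{10-6\xi}$ elements of $V^{10}$. Since $6\xi\cdot8^{10}<1/4$, the claim follows from Lemma~\ref{lem:box}(ii).
\end{proof}

We now define a graph $\Gamma$ on the hubs. Two distinct hubs are adjacent if they can be written as $\kappa(x,y)$ and $\kappa(\bar x,\bar y)$, where $x=\bar x$ or $y=\bar y$, and where $xyb$ and $\bar x\bar yb$ are edges of $H[A]$ for some $b$. In this situation, apply Claim~\ref{cl:boxes} to $D=\{x,y,\bar x,\bar y,b\}$ and pick pairwise disjoint triples from the eight boxes
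\[
\mathcal B_3,\quad\mathcal B_2,\quad\mathcal B_1,\quad S_x\times S_y\times S_b,\quad S_{\bar x}\times S_{\bar y}\times S_b,\quad\bar{\mathcal B}_1,\quad\bar{\mathcal B}_2,\quad\bar{\mathcal B}_3\,.
\]
Consecutive boxes in this list differ in one factor. Hence any two adjacent hubs are joined by a chain whose eight inner triples are pairwise disjoint and avoid any prescribed set of at most $n^{2/3}$ vertices.

\begin{claim}\label{cl:far}
If $v\in A$ and $y,w\in A\setminus\{v\}$, then $\dist\big(\kappa(v,y),\kappa(w,v)\big)>4j$ in $\Gamma$.
\end{claim}

\begin{proof}
Suppose that a path of length $r$, where $0\le r\le4j$, leads from $\kappa(v,y)$ to $\kappa(w,v)$. Apply Claim~\ref{cl:boxes} to the pairs $(v,y)$ and $(w,v)$, with any $D\supseteq\{v,y,w\}$ and with $W$ the set of vertices of the hubs. Pick $f^a\in\mathcal B_a$ and $\bar f^a\in\bar{\mathcal B}_a$ for $a\in[3]$. We can make these six triples pairwise disjoint, except that $f^1_1=\bar f^1_2\in S_v$.

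Next, replace the edges of the path one after another by chains with eight inner triples, each time avoiding the hubs and all vertices used so far. There are only $O(T+\ell)=o(n^{2/3})$ vertices to avoid. We obtain a closed chain
\[
f^1,\ f^2,\ f^3,\ \kappa(v,y),\ \dots,\ \kappa(w,v),\ \bar f^3,\ \bar f^2,\ \bar f^1\,,
\]
in which the hub is listed only once if $r=0$. It has $9r+5\le41j\le(\ell-1)/3$ inner triples, and the pair $(f^3,\kappa(v,y))$ is thick. This contradicts Claim~\ref{cl:chain}.
\end{proof}

For $v\in A$, let $R_v\subseteq A\setminus\{v\}$ be a maximal set for which the sets $N(vz)\cap A$ with $z\in R_v$ are pairwise disjoint. By~\eqref{eq:inherit} we have $|R_v|\le2/\eps$. Put
\[
P_v=\{\kappa(v,z):z\in R_v\}\qquad\text{and}\qquad Q_v=\{\kappa(z,v):z\in R_v\}\,.
\]
Claim~\ref{cl:far} gives $\dist(P_v,Q_v)>4j$. If $u\ne v$, then the maximality of $R_u$ and $R_v$ shows that $\kappa(u,v)$ is within distance $1$ of both $P_u$ and $Q_v$, and so $\dist(P_u,Q_v)\le2$. Lemma~\ref{lem:pairs} now yields $m\le(3T^{1/j})^{4/\eps}$. As $j\ge\ell/300$, we conclude that
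\[
\eps\le\frac4{\log m}\Big(\log3+\frac{\log T}j\Big)=O\bigg(\frac1{\log n}\Big(1+\frac{\log\log n}\ell\Big)\bigg)\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The construction in Proposition~\ref{prop:transfer} avoids many hypergraphs besides $C_\ell^-$. Call $F$ \emph{tightly connected} if any two of its edges are joined by a sequence of edges in which consecutive members share two vertices. The edges of a copy of such an $F$ in our hypergraph all lie in one $H_{j,i}$. If $F$ has at most $2q+1$ vertices, then by~\eqref{eq:oddgirth} the edges of $L_i$ used by this copy form a bipartite graph, and so $F$ is tripartite. Together with~\eqref{eq:kq} and~\cite{E}, this shows that every tightly connected $F$ satisfies
\[
\ex_2(n,F)=O(n^{1-c})\ \text{ for some $c>0$}\qquad\text{or}\qquad\ex_2(n,F)=\omega(n/\log n)\,,
\]
according to whether or not it is tripartite. Connectivity is needed here, since the hypergraph with edges $123$, $124$, $345$ is not tripartite and appears as soon as $\delta_2(H)\ge3$.

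By Theorem~\ref{thm:five}, the bound~\eqref{eq:fixed} is sharp for $\ell=5$. We do not know whether this is so for longer cycles.

\begin{question}
Let $\ell\ge7$ be fixed and not divisible by three. Is it true that
\[
\ex_2(n,C_\ell^-)=\Theta\Big(\frac{n\log^{(\lfloor\ell/3\rfloor+1)}n}{\log n}\Big)\,?
\]
\end{question}

A positive answer would have consequences in Ramsey theory. The proof of~\eqref{eq:kq} uses nothing about the graphs $\Gamma_i$ except that they have no short odd cycles. So the case $\ell=10$ would imply that a complete graph whose edges can be $k$-coloured without monochromatic triangles and pentagons has at most $(\log k)^{O(k)}$ vertices. The upper bounds that we know of, such as the one in~\cite{ACJMR}, have the form $k^{\Theta(k)}$.

\end{document}
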